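# Self-Averaging Laws for the Spectral Function of Chains with Power-Law Correlated Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample-to-sample fluctuations of the spectral function of a Bloch state, at any fixed energy resolution, in a tight-binding ring of $L$ sites whose random-phase potential has a power spectrum $\propto|q|^{-\alpha}$. The results are proved for every $\alpha\ge0$ and every disorder strength. At a generic energy, the variance is of order $1/L$ for $\alpha<2/3$, $(\ln L)/L$ at $\alpha=2/3$, $L^{-3(1-\alpha)}$ for $2/3<\alpha<1$ and $(\ln L)^{-3}$ at $\alpha=1$. It has a positive limit for $\alpha>1$. We obtain the prefactor and the limiting distribution in each case. For $2/3<\alpha\le1$ the fluctuations are not gaussian, and they are fixed by the skewness of the site energies. At the band center the threshold moves from $2/3$ to $3/4$. These laws correct two conclusions previously drawn from numerical data. We also prove an inequality, with optimal constants, that establishes the classical limit in individual samples.

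## 1 Introduction

The spectral function $\rho(k,E)$ gives the probability that a particle prepared with momentum $k$ is found at energy $E$. Disorder broadens it, and the resulting line has been measured for cold atoms in laser speckle [1]. When the potential varies slowly, the averaged line approaches the distribution of the potential itself. This classical limit and its quantum corrections were studied for continuum models in Refs. [2,3].

Khan, Viana Parente Lopes, Santos Pires and Lopes dos Santos [4] took up the problem on a lattice. One of their models was that of de Moura and Lyra [5], in which the Fourier modes of the potential have fixed amplitudes $\propto|q|^{-\alpha/2}$ and random phases. From the moments of the averaged spectral function they argued that the classical limit holds for $\alpha>1$. From numerical data they concluded that the standard deviation of $\rho(k,E)$ decays as $L^{-1/2}$ for $\alpha<1$, and that self-averaging is lost for $\alpha\ge1$. Other work on this model has concentrated on localization and transport [6–8]. We know of no derivation of its rate of self-averaging.

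Probability theory suggests what to expect. Spatial averages of local functions of a gaussian sequence obey a central limit theorem when the correlations decay fast enough [9]. Otherwise they are dominated by their lowest Hermite component [10,11]. Central limit theorems are also known for spectral statistics with independent site energies [12]. The closest results for random Fourier sums concern their distribution of values, which corresponds to a chain without hopping. Salem and Zygmund proved that it becomes gaussian [13], and Angst and Poly found its fluctuations for a flat spectrum and independent, identically distributed coefficients [14]. It is also known, in cosmology [15] and for random waves [16], that fixing the amplitudes or the norm of a field removes its quadratic fluctuations.

Here we solve the fluctuation problem for the quantum chain, whose potential is neither gaussian nor short-range correlated. The $L^{-1/2}$ law turns out to hold generically only for $\alpha<2/3$. Between $2/3$ and $1$ there is a regime of anomalous, non-gaussian self-averaging. The point $\alpha=1$ belongs to this regime, so it is self-averaging, although only logarithmically.

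Section 2 defines the model and the observables. The results are stated in Section 3 and derived in Section 4, and Section 5 concludes. Four technical lemmas are proved in the appendices.

## 2 The Disorder Model and the Broadened Spectral Function

### 2.1 The Disorder Model

On a ring of $L$ sites, let $H=H_0+V$, with
$$
(H_0\psi)_m=-\psi_{m+1}-\psi_{m-1},\qquad (V\psi)_m=\varepsilon_m\psi_m .
$$
The Bloch state $|k\rangle$ has components $e^{ikm}/\sqrt L$ and band energy $E_k=-2\cos k$. When $L\to\infty$, we take any convergent sequence of allowed momenta and also call its limit $k$.

Put $N=\lfloor(L-1)/2\rfloor$ and $q_p=2\pi p/L$. The site energies are
$$
\varepsilon_m=\sum_{0<|p|\le N}v_pz_pe^{iq_pm},\qquad v_p^2=\frac{\sigma^2}{Z}|p|^{-\alpha},\tag{1}
$$
where
$$
Z(\ell)=2\sum_{p=1}^{\ell}p^{-\alpha},\qquad Z=Z(N).
$$
Here $z_p=e^{i\phi_p}$ and $z_{-p}=\bar z_p$. The phases $\phi_1,\phi_2,\dots$ are independent and uniform, and the same phases are used for all $L$. For even $L$ we omit the zone-boundary mode, which is its own conjugate.

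In every sample the site energies have mean $0$ and mean square $\sigma^2>0$. As $L\to\infty$,
$$
Z\sim\frac{2^\alpha L^{1-\alpha}}{1-\alpha}\quad(\alpha<1),\qquad Z\sim2\ln L\quad(\alpha=1),\qquad Z\to2\zeta(\alpha)\quad(\alpha>1).
$$
The disorder average is denoted by $\mathbb E$, and $\|Y\|^2=\mathbb E|Y|^2$ for a random variable $Y$.

### 2.2 Finite Energy Resolution

The spectral function of a finite ring is a sum of delta peaks, so its variance is meaningful only after smoothing. We study
$$
F=\int f(E)\rho(k,E)\,dE=\langle k|f(H)|k\rangle,\qquad f(E)=\int e^{-iEt}\mu(dt),\tag{2}
$$
where $f$ is real and the complex measure $\mu$ has finite absolute moments of all orders.

The main example is the broadened spectral function $F=\rho_\eta(k,E)$. It is obtained when $f$ is a gaussian or a lorentzian centered at $E$, of any fixed width $\eta>0$. The real and imaginary parts of the return amplitude $\langle k|e^{-iHt}|k\rangle$ are also included.

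For $\alpha\le1$ the averaged spectral function has a weak limit $\bar\rho$ (Appendix A), and we define
$$
c_d^L=\mathbb E\langle k|f^{(d)}(H)|k\rangle,\qquad c_d=\lim_{L\to\infty}c_d^L .
$$
In the main example $c_d=(-1)^d\partial_E^d\bar\rho_\eta(k,E)$. Since $\bar\rho_\eta$ is real-analytic in $E$ and is not a polynomial, $c_3$ vanishes only at isolated energies.

We call *band center* the case where $4$ divides $L$, $k=\pi/2$ and $f$ is even, as for $\rho_\eta(\pi/2,0)$. Throughout,
$$
r=4\ \text{ at the band center},\qquad r=3\ \text{ otherwise},\qquad \alpha_r=1-1/r .
$$
For $\rho_\eta(\pi/2,0)$, the coefficient $c_4$ is analytic in $\eta$ and positive for large $\eta$. It therefore vanishes at most at isolated widths.

## 3 Main Results and Discussion

### 3.1 The Classical Limit in a Single Sample

Let $\Delta^2=L^{-1}\sum_m(\varepsilon_{m+1}-\varepsilon_m)^2$.

**Theorem 1.** *For every real potential on the ring, every allowed $k$ and every real $t$,*
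$$
\Big|\langle k|e^{-iHt}|k\rangle-\frac1L\sum_me^{-i(E_k+\varepsilon_m)t}\Big|\le\frac{\Delta^2}{6}\big(|\cos k|\,|t|^3+t^4\big).\tag{3}
$$
*Neither coefficient can be reduced.*

Thus $F$ differs from its classical value $L^{-1}\sum_mf(E_k+\varepsilon_m)$ by $O(\Delta^2)$, with no averaging. The gaussian-correlated model of Ref. [4], with correlation length $1\ll q_c^{-1}\ll L$, has $\Delta\simeq\sigma q_c$. Each of its samples is therefore classical on the decay time $1/\sigma$ once $q_c\ll\sigma$.

For the potential (1), $\Delta^2=4\sum_pv_p^2\sin^2(q_p/2)$ is not random. Up to normalization, it is the single-bond discontinuity of Ref. [7]. It is of order $1/\ln L$ at $\alpha=1$ and $L^{1-\alpha}$ for $1<\alpha<3$, and smaller still for $\alpha\ge3$. Hence the classical limit holds in every sample for all $\alpha\ge1$. Section 4.1 shows that it fails for $\alpha<1$, even on average.

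### 3.2 Fluctuations for Power-Law Correlated Disorder

Define the fluctuation of the $r$-th moment of the site energies,
$$
\delta\kappa_r=\frac1L\sum_m\varepsilon_m^r-\mathbb E\,\varepsilon_0^r .
$$
For $d\ge2$, define also
$$
a_d=Z^{-d}\sum_{\ell=1}^N\ell^{-2\alpha}Z(\ell)^{d-2}\asymp
\begin{cases}1/L,&\alpha<1-1/d,\\ (\ln L)/L,&\alpha=1-1/d,\\ Z^{-d},&\alpha>1-1/d.\end{cases}\tag{4}
$$
The orders of magnitude are for fixed $\alpha$, and follow from the growth of $Z(\ell)$.

**Theorem 2.** *There is a constant $C$, depending only on $f$ and $\sigma$, such that for all $\alpha\ge0$, $L$ and $k$,*
$$
\Big\|F-\mathbb EF-\frac{c_r^L}{r!}\,\delta\kappa_r\Big\|^2\le C\Big(a_{r+1}+\frac1L\Big).\tag{5}
$$

For $\alpha_r\le\alpha\le1$ the right-hand side is negligible compared with $\|\delta\kappa_r\|^2$. At generic energies this means that
$$
\rho_\eta(k,E)-\mathbb E\rho_\eta(k,E)\simeq-\frac16\,\partial_E^3\bar\rho_\eta(k,E)\;\frac1L\sum_m\varepsilon_m^3 .
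$$
One random number therefore controls the fluctuations at all momenta and energies. This includes the range $2/3\le\alpha<1$, where the line is not classical. The formula is an analogue, for this quantum problem, of the reduction principle of Ref. [11].

To state the limit laws, call a tuple of nonzero integers *reduced* if no two of its entries are opposite. For $\alpha>\alpha_r$ let
$$
W_r=\sum_{\substack{(p_1,\dots,p_r)\ \mathrm{reduced}\\ p_1+\dots+p_r=0}}\frac{z_{p_1}\cdots z_{p_r}}{|p_1\cdots p_r|^{\alpha/2}} .\tag{6}
$$
We will see that this series converges in mean square.

**Theorem 3.** *Fix $f$, $\sigma$ and $\alpha$, and let $L\to\infty$.*

**(a)** *If $0\le\alpha<\alpha_r$, then $L\operatorname{Var}F$ tends to the number $\Sigma^2$ of Eq. (17), and $\sqrt L\,(F-\mathbb EF)$ is asymptotically normal with that variance. If $c_d\neq0$ for some $d\ge r$, then $\Sigma^2>0$.*

**(b)** *If $\alpha=\alpha_r$, then*
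$$
\frac{L}{\ln L}\operatorname{Var}F\to\frac{2\sigma^{2r}c_r^2}{\pi\,r!}\Big[\Gamma\Big(1+\frac1r\Big)\cos\frac{\pi}{2r}\Big]^r,
$$
*and $\sqrt{L/\ln L}\,(F-\mathbb EF)$ is asymptotically normal with that variance.*

**(c)** *If $\alpha_r<\alpha\le1$, then*
$$
Z^{r/2}(F-\mathbb EF)\to\frac{c_r\sigma^r}{r!}\,W_r\quad\text{in mean square},
$$
*and $W_r$ is not gaussian. When $c_r\ne0$, the variance is thus of order $L^{-r(1-\alpha)}$ for $\alpha<1$, and of order $(\ln L)^{-r}$ at $\alpha=1$.*

**(d)** *If $\alpha>1$, put $u_p=\sigma|p|^{-\alpha/2}/\sqrt{2\zeta(\alpha)}$ and $X(x)=\sum_{p\neq0}u_pz_pe^{2\pi ipx}$. Then, uniformly in the phases,*
$$
F\to F_\infty=\int_0^1f\big(E_k+X(x)\big)\,dx .
$$
*For a finitely supported integer sequence $n=(n_1,n_2,\dots)$, let*
$$
I_n=\int\mu(dt)\,e^{-iE_kt}\prod_{p\ge1}J_{|n_p|}(2u_pt).
$$
*Then $\mathbb EF_\infty=I_0$, and $\operatorname{Var}F_\infty=\sum|I_n|^2$, summed over all $n\ne0$ with $\sum_ppn_p=0$. For $F=\rho_\eta(k,E)$, this variance is positive except at most at isolated energies.*

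Part (a) proves the $L^{-1/2}$ scaling observed in Ref. [4] at $\alpha=0.5$. Parts (b) and (c) show that this scaling does not extend to all $\alpha<1$. Part (d) proves the loss of self-averaging for $\alpha>1$ and gives the exact mean line shape, which was left open in Ref. [4].

### 3.3 The Neighborhood of $\alpha=1$

**Theorem 4.** *Let $L\to\infty$ and $\alpha\to1$ in any manner, and let $c_3$ be the mean of $f'''$ under the normal law of mean $E_k$ and variance $\sigma^2$. Then*
$$
\operatorname{Var}F=\frac{7\zeta(3)}{32}\,\sigma^6\big(c_3^2+o(1)\big)\Big[\frac{\alpha-1}{1-L^{1-\alpha}}\Big]^3 .\tag{7}
$$
*At $\alpha=1$ the square bracket is read as $1/\ln L$.*

The point $\alpha=1$ is therefore self-averaging, contrary to the conclusion of Ref. [4]. The decay is easy to miss numerically, since squaring $L$ only divides the standard deviation by $2^{3/2}$. Equation (7) also shows that the variance of the infinite system sets in as $(\alpha-1)^3$.

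## 4 Analytical Derivations

### 4.1 The Classical Limit

Let $R=H_0-E_k$, so that $R|k\rangle=0$. Put $U(t)=e^{-i(R+V)t}$ and $U_0(t)=e^{-iVt}$. It suffices to treat $t\ge0$. Duhamel's formula reads
$$
U(t)-U_0(t)=-i\int_0^tU(t-s)\,R\,U_0(s)\,ds .\tag{8}
$$
Since $|e^{-i\varepsilon_{m\pm1}s}-e^{-i\varepsilon_ms}|\le|s||\varepsilon_{m\pm1}-\varepsilon_m|$, the vector $RU_0(s)|k\rangle$ has norm at most $2|s|\Delta$. Hence $(U(t)-U_0(t))|k\rangle$ has norm at most $t^2\Delta$, for either sign of $t$.

Take the diagonal element of (8) in $|k\rangle$, and replace $U(t-s)$ by $U_0(t-s)$. By the two bounds just obtained, the error is at most
$$
\int_0^t(t-s)^2\Delta\cdot2s\Delta\,ds=\frac{t^4\Delta^2}{6}.
$$
The remaining matrix element, $\langle k|U_0(t-s)RU_0(s)|k\rangle$, is an average over bonds. A bond with energies $b\mp\delta/2$ contributes
$$
2e^{-ibt}\Big[\cos k\cos\frac{\delta t}2-\cos\Big(k+\delta\Big(\frac t2-s\Big)\Big)\Big].
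$$
Its integral over $s$ is $2te^{-ibt}\cos k\,(\cos x-x^{-1}\sin x)$, with $x=\delta t/2$. Because $|\cos x-x^{-1}\sin x|\le x^2/3$, this has modulus at most $t^3\delta^2|\cos k|/6$. Averaging over bonds proves (3).

To check the coefficients, expand in $t$. The difference in (3) starts at order $t^3$, with a coefficient of modulus $|\langle k|VRV|k\rangle|/6=\Delta^2|\cos k|/6$. At $k=\pi/2$ it starts at order $t^4$, with a coefficient of modulus $(24L)^{-1}\sum_m(\varepsilon_{m+1}-\varepsilon_{m-1})^2$. This approaches $\Delta^2/6$ for a potential made of one long wave. Theorem 1 follows.

For $\alpha<1$, the numbers $Lv_p^2$ approach the spectral density
$$
\mathcal S(q)=\sigma^2(1-\alpha)\pi^\alpha|q|^{-\alpha},\qquad |q|\le\pi .
$$
Terms odd in $V$ average to zero, so
$$
\mathbb E\langle k|(H-E_k)^4|k\rangle=\mathbb E\varepsilon_0^4+\sum_pv_p^2(E_{k+q_p}-E_k)^2\to3\sigma^4+\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\mathcal S(q)(E_{k+q}-E_k)^2 .
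$$
The sixth moments stay bounded, so this limit is the fourth central moment of $\bar\rho$. It exceeds the value $3\sigma^4$ of the limiting site-energy distribution. The classical limit therefore fails for $\alpha<1$.

### 4.2 Expansion in the Random Phases

Label the sites by integers in $(-L/2,L/2]$, and let $(\tau_m\varepsilon)_x=\varepsilon_{m+x}$. Then
$$
F=\frac1L\sum_mg(\tau_m\varepsilon),\qquad g(\varepsilon)=\sum_xe^{ikx}f(H)_{0x}.
$$
For a tuple of sites $\mathbf y=(y_1,\dots,y_d)$, write $\partial_{\mathbf y}=\partial^d/\partial\varepsilon_{y_1}\cdots\partial\varepsilon_{y_d}$ and $|\mathbf y|=\sum_j|y_j|$. Define
$$
K_d^L(\mathbf q)=\sum_{\mathbf y}e^{i\mathbf q\cdot\mathbf y}\,\mathbb E\,\partial_{\mathbf y}g .
$$
Summing over $\mathbf y$ differentiates with respect to a uniform shift of the potential. Since the potential is stationary, $K_d^L(0)=c_d^L$.

**Lemma 1.** *For each $d$,*
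$$
B_d:=\sup_{L,k}\sum_{\mathbf y}(1+|\mathbf y|)\sup_\varepsilon|\partial_{\mathbf y}g|\le C_d\int(1+|t|)^{2d+2}|\mu|(dt).
$$
*If $\mu$ is supported in $[-T,T]$, then also $\sum_{\mathbf y}\sup_\varepsilon|\partial_{\mathbf y}g|\le|\mu|(\mathbb R)\,T^de^{2T}$. For fixed $\alpha\le1$, $K_d^L$ converges uniformly to a continuous function $K_d$ with $K_d(0)=c_d$.*

For a tuple of modes $\mathbf p=(p_1,\dots,p_d)$, write $v_{\mathbf p}=\prod_jv_{p_j}$, $z_{\mathbf p}=\prod_jz_{p_j}$ and $\mathbf q=2\pi\mathbf p/L$. The monomials $z_{\mathbf p}$ with $\mathbf p$ reduced, taken up to reordering, form an orthonormal basis for functions of the phases.

Let $F_d$ be the projection of $F$ on the monomials of degree $d$. Let $\mathcal T_d$ be the set of reduced $d$-tuples of modes whose sum is $0$ modulo $L$.

**Lemma 2.** *For $d\ge1$,*
$$
F_d=\frac1{d!}\sum_{\mathbf p\in\mathcal T_d}v_{\mathbf p}K(\mathbf p)z_{\mathbf p},\tag{9}
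$$
*where $K$ is symmetric and*
$$
|K(\mathbf p)|\le\sum_{\mathbf y}\sup_\varepsilon|\partial_{\mathbf y}g|,\qquad|K(\mathbf p)-K_d^L(\mathbf q)|\le\frac{4d\sigma^2B_{d+2}}{Z}.
$$

Norms of such sums are given by orthonormality. For symmetric $h$,
$$
\Big\|\sum_{\mathcal T_d}h(\mathbf p)z_{\mathbf p}\Big\|^2=\sum_{\mathcal T_d}\omega(\mathbf p)|h(\mathbf p)|^2,\tag{10}
$$
where $\omega(\mathbf p)\le d!$ is the number of distinct orderings of $\mathbf p$. We therefore need the weights
$$
S_d(Q)=\sum_{p_1+\dots+p_d\equiv Q}v_{\mathbf p}^2,\qquad A_d=\max_QS_d(Q).
$$
Clearly $A_1=\sigma^2/Z$ and $A_{d+1}\le\sigma^2A_d$.

For $d\ge2$, reorder the tuple so that $|p_1|\ge|p_2|=\ell\ge|p_j|$ for $j\ge3$. This costs a factor of at most $d(d-1)$. The constraint determines $p_1$ from the other entries, and $|p_1|^{-\alpha}\le\ell^{-\alpha}$. Each of $p_3,\dots,p_d$ sums to $Z(\ell)$. Thus
$$
A_d\le2d(d-1)\sigma^{2d}a_d .\tag{11}
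$$
We call this the *ordering estimate*. When $Q=0$, the triangle inequality on the ring of modes also gives $|p_1|\le(d-1)\ell$.

**Lemma 3.** *For $d\ge1$, with $C$ depending only on $d$ and $\sigma$,*
$$
\sum_{j\ge d}\|F_j\|^2\le C\,A_d\max_{d\le j<2d}B_j^2 .
$$

### 4.3 The Lowest Order Term

The sets $\mathcal T_1$ and $\mathcal T_2$ are empty, because $0<|p|<L/2$. Hence $F_1=F_2=0$. This is where the fixed amplitudes and the missing zero mode enter.

At the band center $F_3$ vanishes too. Multiplication by $(-1)^m$ reverses the sign of $H_0$, commutes with $V$, and maps $|k\rangle$ to $|-k\rangle$. Since $f$ is even and $H$ is real symmetric,
$$
F(\varepsilon)=\langle-k|f(H_0-V)|-k\rangle=F(-\varepsilon).
$$
All odd degrees then drop out. In both cases, $F-\mathbb EF=\sum_{d\ge r}F_d$.

A triple of modes with zero sum is always reduced. A quadruple with zero sum that is not reduced consists of two opposite pairs, and contributes a constant. Consequently
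$$
\delta\kappa_r=\sum_{\mathcal T_r}v_{\mathbf p}z_{\mathbf p}.\tag{12}
$$
Lemmas 1 and 2 give $|K(\mathbf p)-c_r^L|\le C(Z^{-1}+\max_j|p_j|/L)$. By (10) and the ordering estimate,
$$
\Big\|F_r-\frac{c_r^L}{r!}\delta\kappa_r\Big\|^2\le C\frac{a_r}{Z^2}+\frac{C}{Z^rL^2}\sum_{\ell=1}^N\ell^{2-2\alpha}Z(\ell)^{r-2}.
$$
Now $Z\ge Z(\ell)\ge\max(2,2\ell^{1-\alpha})$. The first term is therefore at most $Ca_{r+1}$, and the second at most $C/L$. Lemma 3 and (11) bound all higher degrees together by $Ca_{r+1}$. No constant depends on $\alpha$, so Theorem 2 is proved.

### 4.4 The Non-Gaussian Range

Let $\alpha_r<\alpha\le1$. By (12), $Z^{r/2}\sigma^{-r}\delta\kappa_r$ is the sum (6) with $\mathcal T_r$ as its index set. For $L>rM$, the two sums have the same terms with all $|p_j|\le M$. By the ordering estimate, the remaining terms of either sum have squared norm at most
$$
C\sum_{\ell\ge M/(r-1)}\ell^{-2\alpha}Z(\ell)^{r-2}.\tag{13}
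$$
This is the tail of a convergent series when $\alpha>\alpha_r$. Hence (6) converges, and $Z^{r/2}\sigma^{-r}\delta\kappa_r\to W_r$ in mean square.

The error in (5) is negligible on this scale. Indeed $Z^r/L\to0$, and since $Z\to\infty$, dominated convergence gives
$$
Z^ra_{r+1}=\sum_{\ell\le N}\ell^{-2\alpha}Z(\ell)^{r-2}\,\frac{Z(\ell)}Z\to0 .
$$
This proves the convergence in Theorem 3(c).

**The critical constant.** In $W_3$, the monomial $z_pz_{p'}\bar z_{p+p'}$ occurs six times for $0<p<p'$ and three times for $p=p'$. The same holds for its conjugate. Euler's identity $\sum_{p,p'\ge1}[pp'(p+p')]^{-1}=2\zeta(3)$ then gives, at $\alpha=1$,
$$
\mathbb EW_3^2=2\Big[36\cdot\frac34\zeta(3)+\frac92\zeta(3)\Big]=63\,\zeta(3).\tag{14}
$$

**The critical window.** The terms of (13) decrease with $\alpha$, so the argument above also applies when $\alpha\to1$ together with $L\to\infty$. We use it with $r=3$, which is permitted at the band center as well. Comparison with an integral gives
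$$
Z\sim\frac{2(1-L^{1-\alpha})}{\alpha-1}\to\infty,\qquad \Delta^2\le C\frac{L^{1-\alpha}}Z\le C\Big(|\alpha-1|+\frac1{\ln L}\Big)\to0 .
$$
Theorem 1, applied to $f'''$, gives $c_3^L=\mathbb Ef'''(E_k+\varepsilon_0)+o(1)$. Since $\max_pv_p\to0$, Lindeberg's theorem makes $\varepsilon_0$ asymptotically normal, and $c_3^L\to c_3$. Therefore $Z^3\operatorname{Var}F\to63\zeta(3)\sigma^6c_3^2/36$, which is Theorem 4.

**The limit is not gaussian.** Condition on $|\phi_p|\le\pi/4$ for all $p\le M$, an event of probability $4^{-M}$. Let $w_M$ be the conditional mean of $W_r$. Jensen's inequality gives
$$
\mathbb Ee^{\theta W_r}\ge4^{-M}e^{\theta w_M}.
$$
If $W_r$ were gaussian, the choice $\theta=w_M/\mathbb EW_r^2$ would imply
$$
w_M^2\le2M\ln4\;\mathbb EW_r^2\qquad\text{for all }M .\tag{15}
$$

Under the conditioning, terms containing a mode above $M$ have mean zero. All other terms have positive mean, because a mode occurs at most three times and the mean of $z_p^n$ is $\sin(n\pi/4)/(n\pi/4)$.

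Keeping the tuples with $1\le p_1,\dots,p_{r-1}\le M/(r-1)$ gives $w_M\ge cM^{r-1-r\alpha/2}$ with $c>0$. This contradicts (15) unless $r=3$ and $\alpha=1$. In that case,
$$
w_M\ge6\Big(\frac{2\sqrt2}\pi\Big)^3\sum_{\substack{p\ne p'\\ p+p'\le M}}\frac1{\sqrt{pp'(p+p')}}\sim12\pi\Big(\frac{2\sqrt2}\pi\Big)^3\sqrt M .
$$
Thus $\liminf w_M^2/M\ge73728/\pi^4>750$. By (14), the bound (15) requires $w_M^2/M<211$. This contradiction completes Theorem 3(c).

### 4.5 The Gaussian Range

Let $\alpha\le\alpha_r$. Put $\lambda=1/L$ if $\alpha<\alpha_r$, and $\lambda=(\ln L)/L$ if $\alpha=\alpha_r$. For each fixed $d\ge r$ and $1\le j<d$,
$$
A_d=O(\lambda),\qquad A_jA_{d-j}=o(\lambda).\tag{16}
$$
The first bound is (11). For the second it suffices to take $d=r$. Each factor satisfies $A_j\le C/Z$ and $A_j\le C\max(Z^{-j},L^{-1}\ln L)$. The product is therefore $O(Z^{-r}+(LZ)^{-1}\ln L)$, which is $o(\lambda)$.

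In particular, the zero-sum tuples with two equal or opposite entries have total weight at most $CA_2A_{d-2}=o(\lambda)$. They can be added to or removed from (10) at negligible cost.

**Lemma 4.** *Fix $d_0$. For $r\le d\le d_0$, suppose that $Y_d=\lambda^{-1/2}\sum_{\mathcal T_d}v_{\mathbf p}h_d(\mathbf p)z_{\mathbf p}$ is real, with $h_d$ symmetric and bounded uniformly in $L$. If each $\|Y_d\|^2$ converges, then $\sum_dY_d$ is asymptotically normal, with mean zero and variance $\sum_d\lim\|Y_d\|^2$.*

**Below the threshold.** For $\alpha<\alpha_r$, Lemmas 1 and 2 and Eq. (10) give
$$
L\|F_d\|^2=\frac L{d!}\sum_{p_1+\dots+p_d\equiv0}v_{\mathbf p}^2|K_d(\mathbf q)|^2+o(1).
$$
Away from the singularities $q_j=0$, this is a Riemann sum of a continuous function.

To control the singularities, fix $0<\theta<\min(1-\alpha,\,d(1-\alpha)-1)$. By the ordering estimate, the tuples with some $|p_j|\le\delta L$ contribute at most
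$$
CLZ^{-d}\sum_{\ell\le N}\ell^{-2\alpha+(d-3)(1-\alpha)}\min(\ell,\delta L)^{1-\alpha}\le C\delta^\theta .
$$
Hence $L\|F_d\|^2\to\Sigma_d^2$, and we set
$$
\Sigma^2=\sum_{d\ge r}\Sigma_d^2,\qquad\Sigma_d^2=\frac1{d!}\int|K_d(\mathbf q)|^2\prod_{j=1}^d\mathcal S(q_j)\prod_{j=1}^{d-1}\frac{dq_j}{2\pi}.\tag{17}
$$
Here $q_1,\dots,q_{d-1}$ range over $[-\pi,\pi]$, and $q_d=-(q_1+\dots+q_{d-1})$ modulo $2\pi$. Since $K_d$ is continuous and $K_d(0)=c_d$, we have $\Sigma_d^2>0$ whenever $c_d\ne0$.

It remains to control the large degrees uniformly in $L$. Split $\mu$ at $|t|=T$.

- For the part with $|t|>T$, Lemmas 1 and 3 show that $L\sum_{d\ge r}\|F_d\|^2$ tends to zero as $T\to\infty$, uniformly in $L$.
- For the part with $|t|\le T$, Lemmas 1 and 2 give $L\|F_d\|^2\le Ce^{4T}T^{2d}\sigma^{2(d-r)}/d!$, which is summable in $d$.

Thus $\sup_LL\sum_{d>d_0}\|F_d\|^2\to0$ as $d_0\to\infty$. Together with Lemma 4, this proves Theorem 3(a).

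**At the threshold.** For $\alpha=\alpha_r$, the right-hand side of (5) is $O(1/L)$. It is therefore enough to study $\delta\kappa_r$. By (10) and (12),
$$
\|\delta\kappa_r\|^2=r!\,S_r(0)+o(\lambda),\qquad S_r(0)=\frac1L\sum_x\mathcal C_L(x)^r,
$$
where $\mathcal C_L(x)=\mathbb E\varepsilon_0\varepsilon_x=\sum_pv_p^2\cos q_px$.

For $0<\alpha<1$ and $0<q\le\pi$, one has [17]
$$
\sum_{p\ge1}p^{-\alpha}\cos pq=\Gamma(1-\alpha)\sin(\pi\alpha/2)\,q^{\alpha-1}+O(1).
$$
Summation by parts bounds the contribution of $p>N$ by $CN^{-\alpha}/q$. Hence, for $1\le|x|\le L/2$,
$$
\mathcal C_L(x)=\sigma^2\,\Gamma(2-\alpha)\sin\frac{\pi\alpha}2\,(\pi|x|)^{\alpha-1}\Big[1+O\big(|x|^{-\alpha}+|x/L|^{1-\alpha}\big)\Big].
$$
Raising this to the power $r$ and summing over $x$ gives
$$
LS_r(0)=\frac{2\sigma^{2r}}\pi\Big[\Gamma\Big(1+\frac1r\Big)\cos\frac\pi{2r}\Big]^r\ln L+O(1).
$$
Lemma 4 supplies the asymptotic normality, and Theorem 3(b) follows.

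### 4.6 The Range $\alpha>1$

By Theorem 1 we may replace $F$ by $L^{-1}\sum_mf(E_k+\varepsilon_m)$. Truncate both $\varepsilon$ and $X$ to the modes $|p|\le M$. By Parseval's identity, the spatial mean squares of the discarded parts do not depend on the phases. They tend to zero as $M\to\infty$, uniformly in $L$.

Since $f$ is Lipschitz, the truncation error is uniformly small. For fixed $M$, the lattice average is a Riemann sum that converges uniformly in the phases. Hence $F\to F_\infty$ uniformly.

Now apply the identity $e^{-iu\cos\phi}=\sum_n(-i)^{|n|}J_{|n|}(u)e^{in\phi}$ to each mode, and integrate over $x$. The coefficient of $\prod_pz_p^{n_p}$ in $F_\infty$ is $(-i)^{\sum|n_p|}I_n$ if $\sum_ppn_p=0$, and zero otherwise. Parseval's identity gives the stated mean and variance. The product of $J_0$'s in the mean is the classical one from Kluyver's random walk [18].

Finally, take $F=\rho_\eta(k,E)$ and $n=(2,-1,0,\dots)$. As a function of $E$, the coefficient $I_n$ is the Fourier transform of an exponentially decaying function that is not identically zero. It is therefore real-analytic with isolated zeros. This completes Theorem 3(d).

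## 5 Conclusions

We have classified the fluctuations of the broadened spectral function in the de Moura–Lyra chain. Fixed Fourier amplitudes and the absence of a zero mode remove the terms of first and second order in the phases. The cubic term therefore leads, or the quartic one at the band center. It overtakes the ordinary $L^{-1/2}$ noise at $\alpha=2/3$, or $3/4$, well before the classical limit sets in at $\alpha=1$. Self-averaging survives up to and including $\alpha=1$, and is lost continuously above it.

All limit laws were obtained at fixed energy resolution. We have not treated resolutions that shrink with $L$ toward the level spacing, where the localization of individual eigenstates should matter.

## Appendix A: Locality of the Spectral Function

We prove Lemma 1, starting with $f(E)=e^{-iEt}$.

Expanding in the hopping, with $V$ as the unperturbed part, gives $|(e^{-iHt})_{xy}|\le(e^{-|t|H_0})_{xy}$. The rows of the latter matrix sum to $e^{2|t|}$. Each hop changes the distance by at most one, so its entries are at most $e^{2e|t|-|x-y|}$. Together with unitarity, this gives, for $|s|\le|t|$ and every potential,
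$$
|(e^{-iHs})_{xy}|\le b_t(x-y),\qquad b_t(x)=\min\big(1,e^{6|t|-|x|}\big).
$$
Note that $\sum_xb_t(x)\le C(1+|t|)$ and $\sum_x|x|\,b_t(x)\le C(1+|t|)^2$.

By Duhamel's formula, $\partial_{\mathbf y}(e^{-iHt})_{0x}$ is $(-i)^d$ times a sum over the $d!$ orderings of $\mathbf y$. Each term is an integral, over a time simplex of volume $|t|^d/d!$, of a product of $d+1$ propagators. These join $0$ to $x$ through the sites $y_j$.

Bound each propagator by $b_t$ and sum over $x$ and $\mathbf y$. This gives $B_d\le C_d(1+|t|)^{2d+2}$. Bounding them by the entries of $e^{-|s|H_0}$ instead gives $|t|^de^{2|t|}$ for the unweighted sum. Integration against $|\mu|$ proves both estimates.

Now let $\alpha\le1$, so that $\max_pv_p\to0$. By Lindeberg's theorem, any fixed set of site energies is asymptotically gaussian. The limiting covariance is $\int\mathcal S(q)\cos(qx)\,dq/2\pi$ for $\alpha<1$. It is $\sigma^2$ for $\alpha=1$, because $\Delta\to0$.

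At fixed $t$, the hopping expansion of $\partial_{\mathbf y}g$ converges uniformly in $\varepsilon$ and $L$. Its $n$-th term is a bounded continuous function of $k$ and $\varepsilon_{-n},\dots,\varepsilon_n$, and is the same function for all large $L$. Hence $\mathbb E\partial_{\mathbf y}g$ converges. Dominated convergence extends this to general $\mu$.

The weight $1+|\mathbf y|$ in $B_d$ makes the convergence summable over $\mathbf y$, so $K_d^L\to K_d$ uniformly. The case $d=0$ shows that the averaged return amplitude converges. The averaged spectral functions have mean $E_k$ and variance $\sigma^2$, so they are tight and converge weakly. ∎

## Appendix B: Averages over the Random Phases

### Fourier Coefficients

We prove Lemma 2. Equation (1) defines $F$ as a smooth function of $(z_1,\dots,z_N)\in\mathbb C^N$. Write $\nabla_p=\partial/\partial z_p$ and $\nabla_{-p}=\partial/\partial\bar z_p$. With $Q=\sum_jp_j$, the chain rule gives
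$$
\nabla_{p_1}\cdots\nabla_{p_d}F=v_{\mathbf p}\sum_{\mathbf y}e^{i\mathbf q\cdot\mathbf y}\widehat g_{\mathbf y}(Q),\qquad\widehat g_{\mathbf y}(Q)=\frac1L\sum_me^{iq_Qm}(\partial_{\mathbf y}g)(\tau_m\varepsilon).\tag{B1}
$$

For $n\ge1$, let $\nu_n$ be the probability law on the unit disc with density $n(1-|w|^2)^{n-1}/\pi$. Every smooth function $G$ satisfies
$$
\int_0^{2\pi}G(e^{i\phi})e^{-in\phi}\frac{d\phi}{2\pi}=\frac1{n!}\int\frac{\partial^nG}{\partial w^n}\,d\nu_n .\tag{B2}
$$
This is a form of Sonine's integral [18]. For $G=w^a\bar w^b$, both sides equal $1$ if $a-b=n$ and $0$ otherwise, since $\int|w|^{2b}d\nu_n=n!\,b!/(n+b)!$. The general case follows by polynomial approximation. Conjugation gives the formula for negative frequencies.

Let $\mathbf p$ be reduced, with multiplicities $n_p$. Let $\mathbb E_{\mathbf p}$ be the average in which each mode occurring in $\mathbf p$ has law $\nu_{n_p}$, while the others remain uniform on the circle. Applying (B2) mode by mode, the coefficient of $z_{\mathbf p}$ in $F$ is
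$$
\frac{1}{\prod_pn_p!}\,\mathbb E_{\mathbf p}\nabla_{p_1}\cdots\nabla_{p_d}F .
$$
The laws $\nu_n$ are rotation invariant, so $\varepsilon$ is stationary under $\mathbb E_{\mathbf p}$. Therefore $\mathbb E_{\mathbf p}\widehat g_{\mathbf y}(Q)$ vanishes unless $Q\equiv0$. Since $\mathbf p$ has $d!/\prod_pn_p!$ orderings, we obtain (9) with
$$
K(\mathbf p)=\sum_{\mathbf y}e^{i\mathbf q\cdot\mathbf y}\,\mathbb E_{\mathbf p}\partial_{\mathbf y}g .
$$
The bound on $|K|$ is immediate.

To compare $\mathbb E_{\mathbf p}$ with $\mathbb E$, change the law of one mode at a time. Expand about $z_p=0$ to first order. The linear term has mean zero under both laws, and each site energy moves by at most $2v_p$. After summing over $\mathbf y$, each change costs at most $4v_p^2B_{d+2}$. There are at most $d$ changes, and $v_p^2\le\sigma^2/Z$. ∎

### Terms of High Degree

Lemma 3 is a higher-order Poincaré inequality, in the spirit of Ref. [19], adapted to variables on a circle.

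For one mode, put $D=z\partial_z-\bar z\partial_{\bar z}=-i\partial_\phi$. Define $\Lambda_0=1$ and $\Lambda_j=\prod_{|l|<j}(D-l)$. The operator $\Lambda_j$ multiplies $e^{in\phi}$ by an integer, which is nonzero exactly when $|n|\ge j$.

For $j\ge1$, $\Lambda_j$ is a linear combination of the operators $z^a\bar z^b\partial_z^a\partial_{\bar z}^b$ with $a+b\le2j-1$. It annihilates every polynomial in $z,\bar z$ of degree below $j$. By induction on $a+b$, only terms with $a+b\ge j$ occur.

Every monomial $\prod_pz_p^{n_p}$ of degree at least $d$ satisfies $|n_p|\ge j_p$ for some nonnegative integers $j_1,\dots,j_N$ with sum $d$. Summing over all such choices,
$$
\sum_{j\ge d}\|F_j\|^2\le\sum_{j_1+\dots+j_N=d}\Big\|\prod_p\Lambda_{j_p}^{(p)}F\Big\|^2,
$$
where $\Lambda^{(p)}$ acts on the mode $p$.

On the torus, each product is a combination of boundedly many derivatives of orders $d,\dots,2d-1$, with coefficients bounded in terms of $d$. These derivatives involve exactly the modes with $j_p>0$. A given derivative therefore arises from boundedly many choices of $(j_p)$, and
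$$
\sum_{j\ge d}\|F_j\|^2\le C_d\sum_{j=d}^{2d-1}\ \sum_{p_1,\dots,p_j}\|\nabla_{p_1}\cdots\nabla_{p_j}F\|^2 .
$$

Apply Minkowski's inequality in $\mathbf y$ to (B1), followed by Parseval's identity in $Q$. In every sample,
$$
\Big(\sum_{p_1,\dots,p_j}|\nabla_{p_1}\cdots\nabla_{p_j}F|^2\Big)^{1/2}\le\sum_{\mathbf y}\Big(\sum_QS_j(Q)|\widehat g_{\mathbf y}(Q)|^2\Big)^{1/2}\le A_j^{1/2}B_j .
$$
Since $A_j\le\sigma^{2(j-d)}A_d$, Lemma 3 follows. ∎

## Appendix C: Normal Approximation

To prove Lemma 4, we follow the route of Angst and Poly [14], which combines an invariance principle with the fourth moment theorem. We use two published facts.

1. A multilinear polynomial $Y$ of bounded degree in independent variables, each uniform on the circle or standard complex gaussian, satisfies $\mathbb E|Y|^3\le C\|Y\|^3$. The constant depends only on the degree [20].
2. Consider finitely many multiple Wiener integrals of distinct fixed orders $d\ge2$, with convergent variances. If the contractions of order $1,\dots,d-1$ of each kernel with itself tend to zero in norm, the integrals converge jointly to independent centered normal variables [21].

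By (16), we may discard the tuples with repeated entries. The sum $Y=\sum_dY_d$ is then multilinear. For each $p>0$ it has the form $Y'+2\operatorname{Re}(z_pY^{(p)})$, where $Y'$ and $Y^{(p)}$ do not involve $z_p$. Equations (10) and (16) give
$$
\max_p\|Y^{(p)}\|^2\le\frac C\lambda\sum_dA_1A_{d-1}\to0,\qquad\sum_p\|Y^{(p)}\|^2\le d_0\|Y\|^2=O(1).
$$

Replace the $z_p$ one at a time by independent standard complex gaussians. The first and second moments of the two laws agree, so these norms do not change. For a test function $\psi$ with three bounded derivatives, Taylor's formula and the first fact show that $\mathbb E\psi(Y)$ changes in total by at most $C\sum_p\|Y^{(p)}\|^3\to0$.

After the replacement, $Y_d$ is a multiple Wiener integral of order $d$. In the Fourier basis, its kernel is supported on zero-sum tuples and bounded by $C\lambda^{-1/2}v_{\mathbf p}$. Group the $j$ contracted indices by their sum $Q$. The squared norm of the $j$-th contraction is then at most
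$$
\frac C{\lambda^2}\sum_QS_j(Q)^2S_{d-j}(Q)^2\le\frac C{\lambda^2}\,A_jA_{d-j}\,S_d(0).
$$
This tends to zero by (16), and the second fact completes the proof. ∎
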